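# THE FINITE BASIS PROBLEM FOR PRE-LIE ALGEBRAS IS UNDECIDABLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The identities of a pre-Lie algebra form an ideal of the rooted trees operad. To every exponential Diophantine equation we attach a finite-dimensional pre-Lie algebra over $\mathbb Q$ whose ideal is finitely generated exactly when the equation has finitely many solutions. It follows that the finite basis problem for pre-Lie algebras is $\Sigma^0_2$-complete, that equality of identities is undecidable, and that the degree of a finite basis has no computable bound. All this holds in a fixed dimension, for algebras whose Lie algebra is two-step nilpotent.

## Introduction

By the theorem of Chapoton and Livernet [C-L], the operations of a pre-Lie algebra are the linear combinations of rooted trees. Those which vanish on a given algebra form an ideal of the operad. The algebra is called *finitely based* if this ideal is finitely generated.

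In characteristic zero, all associative algebras [K], all Novikov algebras [D-I-U] and all finite-dimensional Lie algebras [Il] are finitely based. The first two classes consist of pre-Lie algebras. However, Ismailov and Umirbaev [I-U], adapting methods of L'vov and Isaev, found a finite-dimensional pre-Lie algebra which is not finitely based. One would therefore like a criterion. For finite algebraic systems, the existence of an effective criterion is Tarski's problem, answered negatively by McKenzie [McK]; see [Dr] for a survey.

We show that there is no effective criterion for finite-dimensional pre-Lie algebras, and we determine the exact complexity of the problem. Our examples lie as close as possible to the commutative case: all their double brackets vanish, whereas a pre-Lie algebra with zero bracket is commutative and associative. The method does not reach Specht's problem for Lie algebras in characteristic zero [Dr, Problem 8.9], which we leave open.

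The first section embeds the invariant ideals of a tensor algebra among the ideals of the rooted trees operad. The second section constructs a family of tensors which behave like the words of a formal language, and proves that their relations are generated in bounded degree. This is the main point, because a linear change of variables can merge letters, so that combinatorics of words does not apply directly. In the third section we remove one word for each solution of an equation and deduce the theorems. The idea of encoding exponential Diophantine equations in graded algebras goes back to Anick [A].

## 1. From tensor algebras to pre-Lie algebras

In this section we reduce the finite basis problem for a class of pre-Lie algebras to a question on associative algebras. The ground field $K$ has characteristic zero, and $V$ is a vector space with a countable basis.

**1.1. Identities.** A *pre-Lie algebra* satisfies
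$$(xy)z-x(yz)=(xz)y-x(zy).$$
We write $[x,y]=xy-yx$. The identities of a pre-Lie algebra $L$ form a *T-ideal* $\mathrm{Id}(L)$ of the free pre-Lie algebra on $V$, that is, an ideal stable under all endomorphisms. Taking multilinear parts identifies T-ideals with ideals of the operad.

Let $\delta(L)\le\infty$ be the least $D$ such that $\mathrm{Id}(L)$ is generated, as a T-ideal, by elements of degree at most $D$. The operad is finite-dimensional in each arity, so $L$ is finitely based if and only if $\delta(L)<\infty$.

**1.2. Pencils.** Let $T$ be the tensor algebra on $\Lambda^2V$, with $\Lambda^2V$ in degree one, and let $T_+$ be its part of positive degree. A *stable ideal* is a two-sided ideal $J\subset T_+$ preserved by all linear endomorphisms of $V$. Such an ideal is graded.

A *pencil* is a linear map $B:\Lambda^2W\to\mathrm{End}(M)$ with $M\ne0$. Each linear map $w:V\to W$ induces a morphism of algebras $B_w:T\to \mathrm{End}(M)$. We set
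$$J(B)=\bigcap_w\ker B_w .$$
This is a stable ideal. Every stable ideal $J$ has this form: take $W=V$ and $M=T/J$. The elements of $J(B)$ are a variant of Razmyslov's weak identities (see [D-L]).

**1.3. The pre-Lie algebra of a pencil.** Let $\widetilde W=W\oplus K\epsilon_1\oplus K\epsilon_2$, and extend $B$ by $B(\epsilon_i,-)=0$. Put $M'=(\widetilde W\oplus\widetilde W^*)\otimes M$. For $w\in\widetilde W$, define two operators on $M\oplus M'$ by
$$a_w m=w\otimes m,\qquad a_wM'=0,$$
$$r_wM=0,\qquad r_w(v\otimes m)=B(w,v)m,\qquad r_w(\xi\otimes m)=\xi(w)m,$$
where $m\in M$, $v\in\widetilde W$ and $\xi\in\widetilde W^*$. They satisfy
$$r_vr_w=0,\qquad a_va_w=0,\qquad r_va_w+r_wa_v=0.\tag{1}$$
Let $L(B)=\widetilde W\oplus M\oplus M'$, with the products
$$f\cdot w=r_wf,\qquad w\cdot f=(r_w-a_w)f\qquad (w\in\widetilde W,\ f\in M\oplus M').$$
The product of two elements of $\widetilde W$, or of two elements of $M\oplus M'$, is zero.

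**1.4. Lemma.** *The algebra $L(B)$ is a pre-Lie algebra, and satisfies*
$$(xy)(zt)=0,\qquad (xy)z+(zy)x=0,\qquad [[x,y],z]=0.\tag{2}$$

*Proof.* An associator $(x,y,z)=(xy)z-x(yz)$ of elements of the summands vanishes unless exactly one argument $f$ lies in $M\oplus M'$. The first two relations of (1) give
$$(f,v,w)=0,\qquad (v,f,w)=(a_vr_w-r_wa_v)f,\qquad (v,w,f)=(a_vr_w+r_va_w)f.\tag{3}$$
The pre-Lie identity then follows from the third relation.

Write $x=w_x+m_x+m'_x$ according to the three summands. Then
$$xy=r_{w_y}m'_x+r_{w_x}m'_y-w_x\otimes m_y,\qquad (xy)z=B(w_x,w_z)m_y.\tag{4}$$
This gives the first two identities of (2). The last holds because all brackets lie in $M'$, which is central for the bracket. ∎

The variety defined by (2), and the use of the operators $r_va_w$ in it, come from [I-U].

**1.5. The free algebra of the variety.** Let $F$ be the free algebra on $V$ among the pre-Lie algebras satisfying (2), and let $F^2$ be the span of all products. For $x\in V$ and $f\in F^2$, set $r_xf=fx$ and $a_xf=[f,x]$.

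The identities (2) imply $(fx)y=-(yx)f=0$ and $a_xa_y=0$. The computation (3) then shows that all of (1) holds on $F^2$. Thus $F^2$ is a left $T$-module, with $x\wedge y$ acting as $r_xa_y$. Define
$$\alpha:T_+\otimes V\to F,\qquad \alpha\big(u\,(x\wedge z)\otimes y\big)=u\cdot((xy)z),$$
$$\beta:T\otimes S^2V\to F,\qquad \beta(u\otimes xy)=u\cdot(xy+yx).$$

The space $F^2$ is spanned by the alternating words in the $r$'s and $a$'s applied to products $xy$. Moreover $a_z(xy)=a_z(yx)$. Hence every homogeneous element of degree at least three can be written
$$f=\alpha(f_1)+\sum_v a_v\,\alpha(f_{2,v})+\beta(f_3)+\sum_v a_v\,\beta(f_{4,v}),\tag{5}$$
where $v$ runs over the basis of $V$ and all terms have the degree of $f$.

For a stable ideal $J$, let $I(J)$ be the span of the elements (5) with $f_1,f_{2,v}\in J\otimes V$ and $f_3,f_{4,v}\in J\otimes S^2V$.

**1.6. Theorem.** *Let $B$ be a pencil and $J=J(B)$.*

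(i) *The image of $\mathrm{Id}(L(B))$ in $F$ is $I(J)$. For any stable ideal $J'$, one has $I(J')\subset I(J)$ if and only if $J'\subset J$.*

(ii) *If $J$ is generated in degrees at most $d$, with $d\ge1$, then $\delta(L(B))\le 2d+2$.*

(iii) *If $\delta(L(B))\le D$, then $J$ is generated in degrees at most $D/2$.*

*Proof.* (i) By (4), there is no identity of degree at most two. Consider an evaluation $x\mapsto w_x+m_x+m'_x$, and write $w_x=w(x)+t_1(x)\epsilon_1+t_2(x)\epsilon_2$. The five linear maps $w,t_1,t_2,m,m'$ can be chosen independently. By (4), the value of (5) is computed by the rules
$$\alpha(u\otimes y)\mapsto B_w(u)m_y,\qquad \beta(u\otimes xy)\mapsto 2B_w(u)(r_{w_y}m'_x+r_{w_x}m'_y),\qquad a_v\mapsto w_v\otimes-.$$
(For $u=1$ the value of $\beta$ also has a component in $M'$, but this component is killed by $a_v$.) So $I(J)$ consists of identities.

Conversely, let (5) be an identity. Take first $m'=0$, then $m=0$, and in each case project on $M$ and on $M'$. This shows that each of the four terms of (5) is an identity. In the two sums, take the coefficient of $\epsilon_1$, with $t_1$ a coordinate form on $V$; this isolates a single $v$.

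Since $m:V\to M$ is arbitrary, we get $f_1,f_{2,v}\in J\otimes V$. For the remaining terms take $m'_x=g(x)\,\epsilon_2^*\otimes m_0$, with $g\in V^*$ and $m_0\in M$. The value of $\beta(u\otimes xy)$ becomes
$$2\big(t_2(y)g(x)+t_2(x)g(y)\big)\,B_w(u)m_0.$$
The symmetric products of two linear forms separate the points of $S^2V$. Hence $f_3,f_{4,v}\in J\otimes S^2V$.

In particular, if $\alpha(u\otimes y)\in I(J)$ and $y\neq0$, then $u\in J$. This gives the assertion on inclusions.

(ii) The identities (2) have degree at most $4$. For homogeneous $j\in J$ of degree at most $d$, consider the identities $\alpha(j\otimes y)$ and $j\cdot(xy)=\frac12\beta(j\otimes xy)$, where $x,y$ are new variables. They have degree at most $2d+2$. The second one implies $j\cdot F^2=0$.

Let $u,u'\in T$ be homogeneous. Then $\beta(uju'\otimes s)=uj\cdot\beta(u'\otimes s)$. Likewise $\alpha(uju'\otimes y)$ equals $uj\cdot\alpha(u'\otimes y)$ if $u'\in T_+$, and equals $u\cdot\alpha(j\otimes y)$ if $u'=1$. So these identities generate $I(J)$.

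(iii) Let $J'$ be the stable ideal generated by the part of $J$ of degree at most $D/2$. By 1.2 and (i), $I(J')$ is a T-ideal of $F$. It contains all elements of $I(J)$ of degree at most $D$. Thus $I(J')=I(J)$, and $J'=J$ by (i). ∎

## 2. A language of highest weight vectors

We now look for tensors which can be concatenated and read back unambiguously, even after a change of basis. Antisymmetrizers will do the reading, since they commute with the linear group. The Borel–Weil–Bott theorem will show that all relations are local.

**Notation.** Fix $k\ge1$ and put $c=k+6$. Let $W^*$ have the basis $e_0,\dots,e_c$, and set $\omega_j=e_0\wedge e_j$ for $1\le j\le c$.

Let $U$ be any finite-dimensional space strictly containing $W^*$, with a basis extending this one. Put $G=GL(U)$ and $X=\Lambda^2U$. We write $\langle Z\rangle$ for the $G$-module generated by a subspace $Z$.

Let $Q\subset G$ be the parabolic subgroup preserving the subspaces $Ke_0+\dots+Ke_j$ for all $j$ in
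$$\Theta=\{0,1,\dots,k+3,c\}.$$
All constants below are independent of $U$.

**2.1. Patterns.** A *pattern* $x$ consists of a finite interval $\mathrm{dom}\,x\subset\mathbb Z$ and a family of disjoint subsets of it, called *markers*, of sizes between $2$ and $c$. Its tensor $h(x)\in X^{\otimes\,\mathrm{dom}\,x}$ is obtained by putting $\omega_1$ at each unmarked position and
$$\sum_{\sigma\in S_j}\mathrm{sgn}(\sigma)\,\omega_{\sigma(1)}\otimes\dots\otimes\omega_{\sigma(j)}$$
on each marker of size $j$.

The span of $\omega_1,\dots,\omega_j$ is $e_0\wedge(Ke_0+\dots+Ke_j)$. So $h(x)$ is a highest weight vector. A marker of size $j$ contributes $j\varepsilon_0+\varepsilon_1+\dots+\varepsilon_j$ to its weight, and an unmarked position contributes $\varepsilon_0+\varepsilon_1$.

For an interval $I\subset\mathrm{dom}\,x$, let $H(x,I)\subset X^{\otimes|I|}$ be the span of all contractions of $h(x)$ with linear forms at the positions outside $I$.

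**2.2. Blocks and chains.** In a long enough interval $[1,\ell]$, choose:

- an interval of size $c$, called the *head*;
- a pair $\{p,p+2\}$;
- one interval of each size $2,\dots,k+3$;
- further intervals $R_0,\dots,R_{k+1}$, with $|R_i|=i+2$.

We require that the convex hulls of these sets be separated from each other, and from both ends of $[1,\ell]$, by at least three positions. For $0\le i\le k+1$, the *block* $b_i$ is the pattern on $[1,\ell]$ whose markers are the sets of the first three kinds together with $R_i$.

A *chain* is a pattern obtained by concatenating blocks as
$$x_n=b_0\,b_1^{\,n_1+1}\cdots b_k^{\,n_k+1}\,b_{k+1},\qquad n\in\mathbb N^k,$$
and placing the result anywhere in $\mathbb Z$. Its length is $\ell(|n|+k+2)$, where $|n|=\sum n_i$.

Let $\lambda^i$ be the weight of $h(b_i)$. We shall use two properties.

(a) The line $Kh(b_i)$ is $Q$-stable, and $\lambda^i_j-\lambda^i_{j+1}\ge1$ for each $j\in\Theta$. This follows from 2.1 and the list of sizes. In particular $H(x,I)$ is $Q$-stable for every chain $x$.

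(b) The weights $\lambda^i$ are linearly independent. Indeed, their coordinates all sum to $2\ell$, and they differ from a fixed weight by the vectors $\varepsilon_2+\dots+\varepsilon_{i+2}-(i+1)\varepsilon_1$, which are linearly independent and have sum zero.

For a pattern $y$, let $\pi_y$ be the product of the normalized antisymmetrizers over the markers of $y$. It commutes with $G$, and with contractions at positions outside $\mathrm{dom}\,y$.

**2.3. Lemma.** *Let $x$ be a chain, and let $y$ be a concatenation of blocks placed inside $\mathrm{dom}\,x$. If every block of $y$ is a block of $x$, at the same place, then $\pi_yh(x)=h(x)$. Otherwise $\pi_yh(x)=0$.*

*Proof.* The first assertion is clear. For the second, it is enough to treat a single block $y$. Assume that $\pi_yh(x)\ne0$. The tensor $h(x)$ is symmetric in its unmarked positions, so each marker of $y$ contains at most one position which is unmarked in $x$.

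By the separation condition, the head of $y$ meets only one marker of $x$. This marker has at least $c-1>k+3$ elements. It is therefore the head of a block $x'$ of $x$, and $x'$ is shifted from $y$ by $0$ or $\pm1$.

If the shift were $\pm1$, both elements of the pair $\{p,p+2\}$ of $y$ would be unmarked in $x$. So the shift is zero. If $y$ had type $b_i$ and $x'$ another type, then $R_i$ would be unmarked in $x$. Hence $y=x'$. ∎

**2.4. Lemma.** *Let $h$ be a highest weight vector of weight $\nu$ spanning a $Q$-stable line, with $\nu_j-\nu_{j+1}\ge q$ for all $j\in\Theta$. Let $Y$ be a tensor product of at most $q$ copies of $X$. Then, for all $Q$-submodules $Z_1,Z_2\subset Y$,*
$$\langle Z_1\otimes h\rangle\cap\langle Z_2\otimes h\rangle=\langle (Z_1\cap Z_2)\otimes h\rangle .$$

*Proof.* We use the dominant case of the Borel–Weil–Bott theorem [Bo]. If $R$ is an irreducible $Q$-module whose highest weight is dominant for $G$, then the bundle $G\times_QR^*$ has no higher cohomology, and its space of sections is dual to the irreducible $G$-module with that highest weight.

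For a $Q$-subquotient $Z$ of $Y$, let $\Phi(Z)$ be the space of sections of $G\times_Q(Z\otimes h)^*$. The highest weight $\mu$ of a composition factor of $Z$ has coordinates in $[0,q]$, and $\mu_j\ge\mu_{j+1}$ for $j\notin\Theta$. So $\mu+\nu$ is dominant. Hence these bundles have no higher cohomology, and $\Phi$ is exact on the subquotients of $Y$.

Since $Y$ is a $G$-module, $\Phi(Y)=(Y\otimes\langle h\rangle)^*$. For $Z\subset Y$, the kernel of the surjection $\Phi(Y)\to\Phi(Z)$ is the annihilator of $\langle Z\otimes h\rangle$. Thus $\dim\langle Z\otimes h\rangle=\dim\Phi(Z)$.

Now apply $\Phi$ to the exact sequence
$$0\to Z_1\cap Z_2\to Z_1\oplus Z_2\to Z_1+Z_2\to0,$$
and note that $\langle (Z_1+Z_2)\otimes h\rangle=\langle Z_1\otimes h\rangle+\langle Z_2\otimes h\rangle$. The two sides of the asserted equality therefore have the same dimension. The left side contains the right side, so they are equal. ∎

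Let $C_N\subset X^{\otimes N}$ be the sum of the modules $\langle H(x,[1,N])\rangle$ over all chains $x$ whose domain contains $[1,N]$.

**2.5. Proposition.** *For $N\ge N_0=2\ell^2+2\ell$, one has*
$$C_N=(C_{N-1}\otimes X)\cap(X\otimes C_{N-1}).$$

*Proof.* The inclusion $\subset$ follows from the definition of the contraction spaces.

If the domain of a chain $x$ contains $[2,N-1]$, call *core* of $x$ the pattern formed by the blocks of $x$ lying inside $[2,N-1]$. A core $y$ has domain $[t+1,t']$, with $1\le t\le\ell$ and $N-\ell\le t'\le N-1$. It thus contains at least $2\ell$ blocks.

No further block fits next to a core inside $[2,N-1]$. So, by Lemma 2.3, $\pi_y$ fixes $h(x)$ if $x$ has core $y$, and kills $h(x)$ if $x$ has a different core.

Fix a core $y$. Define
$$A_y=\sum_x H(x,[1,t]),\qquad A'_y=X\otimes\sum_x H(x,[2,t]),$$
$$D_y=\sum_x H(x,[t'+1,N]),\qquad D'_y=\Big(\sum_x H(x,[t'+1,N-1])\Big)\otimes X .$$
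Each sum runs over the chains with core $y$ whose domain contains the indicated interval. These are $Q$-modules, with $A_y\subset A'_y$ and $D_y\subset D'_y$.

The tensor of a chain is the tensor product of those of its blocks. Moreover, the left and right continuations of $y$ to a chain can be chosen independently. Hence
$$C_N=\sum_y\langle A_y\otimes h(y)\otimes D_y\rangle,$$
$$C_{N-1}\otimes X=\sum_y\langle A_y\otimes h(y)\otimes D'_y\rangle,\qquad X\otimes C_{N-1}=\sum_y\langle A'_y\otimes h(y)\otimes D_y\rangle .$$
In each of these three sums, $\pi_y$ is the identity on the term of index $y$ and is zero on the others.

Let $f$ belong to the intersection. Then $f=\sum_y\pi_yf$, and
$$\pi_yf\in\langle A_y\otimes h(y)\otimes D'_y\rangle\cap\langle A'_y\otimes h(y)\otimes D_y\rangle .$$
There are at most $2\ell$ positions outside the core. By 2.2(a), Lemma 2.4 applies with $h=h(y)$ and $q=2\ell$, after reordering the tensor factors. Since $(A_y\otimes D'_y)\cap(A'_y\otimes D_y)=A_y\otimes D_y$, it gives $\pi_yf\in C_N$. ∎

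## 3. Undecidability

In this last section we realize the modules $C_N$ by a finite-dimensional pencil. The chain $x_n$ is given the coefficient $P(n)$, so that it disappears when $P(n)=0$. Each disappearance creates a relation which does not follow from shorter ones.

**3.1. Exponential polynomials.** Let $\mathcal R=\mathcal R_{k,s}$ be the space of polynomials over $\mathbb Q$ of degree at most $s$ in $u_1,\dots,u_k,v_1,\dots,v_k$. For $P\in\mathcal R$ and $n\in\mathbb N^k$, write $P(n)$ for the value at $u_i=n_i$, $v_i=2^{n_i}$. Put
$$Z(P)=\{n\in\mathbb N^k: P(n)=0\}.$$
The substitutions $\tau_i:(u_i,v_i)\mapsto(u_i+1,2v_i)$ are commuting operators on $\mathcal R$, and $P(n)=(\tau_1^{n_1}\cdots\tau_k^{n_k}P)(0)$.

Define $C^P_N\subset C_N$ by omitting, in the definition of $C_N$, the chains $x_n$ with domain exactly $[1,N]$ and $n\in Z(P)$.

**3.2. Lemma.** *One can compute from $P\in\mathcal R$ a finite-dimensional pencil $B_P:\Lambda^2W\to\mathrm{End}(M)$, defined over $\mathbb Q$, whose matrix coefficients of degree $N$ generate the $G$-module $C_N^P$ for all $N\ge1$. The space $M$ depends only on $k$ and $s$, and $B_P$ is an affine function of $P$.*

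*Proof.* We view a pencil as a directed graph with edges labelled by elements of $\Lambda^2W^*$. Its matrix coefficient of degree $N$ between two vertices is the sum, over the paths of length $N$ joining them, of the tensor products of the labels.

We first realize a single block $b$, by the usual minimal realization of a tensor. For $0\le t\le\ell$, let $Y_t=H(b,[t+1,\ell])$. Then $Y_0=Kh(b)$, $Y_\ell=K$ and $Y_t\subset\Lambda^2W^*\otimes Y_{t+1}$. Choose rational bases of the $Y_t$ consisting of weight vectors, with $h(b)$ and $1$ at the two ends. The inclusions define a layered graph on these bases, with one source and one sink. Its coefficients from layer $t$ to layer $t'$ are weight vectors, and they span $H(b,[t+1,t'])$.

Take vertices $q_{-1},q_0,\dots,q_{k+1}$. For $0\le i\le k+1$, join $q_{i-1}$ to $q_i$ by a copy of the graph of $b_i$. For $1\le i\le k$, attach another copy of it as a loop at $q_i$. Call the result $\mathcal G$.

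Fix two vertices of $\mathcal G$ and a length $N$. Group the paths between these vertices according to the number of times they run through each complete loop. This splits the matrix coefficient into terms, each lying in a space $H(x,I)$. The incomplete blocks at the two ends contribute the same factors to all the terms. By 2.2(b), the nonzero terms therefore have distinct weights. It follows that a $G$-module containing a linear combination of the terms contains each term with a nonzero coefficient. As the two vertices vary in their layers, the terms belonging to a given pair $(x,I)$ span $H(x,I)$.

Let $B'$ be the direct sum of the pencils of $\mathcal G\setminus\{q_{-1}\}$ and $\mathcal G\setminus\{q_{k+1}\}$. By the preceding paragraph, its coefficients generate exactly the sum of the $\langle H(x,I)\rangle$ with $I\ne\mathrm{dom}\,x$.

Define a second pencil $B''$ by placing a copy of $\mathcal R$ at each vertex of $\mathcal G$ other than $q_{-1}$ and $q_{k+1}$, where we place the ground field. In addition to its label, each edge carries a linear map, and these maps are composed along paths:

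- the edges leaving $q_{-1}$ carry $1\mapsto P$;
- the first edges of the loop at $q_i$ carry $\tau_i$;
- the edges entering $q_{k+1}$ carry evaluation at $n=0$;
- all other edges carry the identity.

The coefficients of $B''$ are linear combinations of the terms described above. A whole chain occurs only between $q_{-1}$ and $q_{k+1}$, where the coefficient of degree $N$ is $\sum P(n)h(x_n)$, the sum being over the chains of length $N$. Thus $B_P=B'\oplus B''$ has the required properties. ∎

We set $L_P=L(B_P)$. It is a finite-dimensional pre-Lie algebra satisfying (2), and its rational structure constants are affine functions of $P$.

**3.3. Theorem.** *Let $P,P'\in\mathcal R_{k,s}$.*

(i) *One has $\mathrm{Id}(L_P)\subset \mathrm{Id}(L_{P'})$ if and only if $Z(P)\subset Z(P')$.*

(ii) *The algebra $L_P$ is finitely based if and only if $Z(P)$ is finite. More precisely, let $N(P)$ be the supremum of $\ell(|n|+k+2)$ over $n\in Z(P)$, with $N(P)=0$ if $Z(P)$ is empty. Then*
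$$2N(P)\le\delta(L_P)\le 2\max\big(N_0,\,N(P)+1\big)+2 .$$

*Proof.* Let $J=J(B_P)$. Let $V'\subset V$ be spanned by finitely many basis vectors, with $\dim V'>c+1$, and take $U=V'^*$. Let $J_N\subset(\Lambda^2V')^{\otimes N}$ be the degree $N$ part of $J\cap T(\Lambda^2V')$.

By definition, $J_N$ is the annihilator of the images of the matrix coefficients of $B_P$ under all linear maps $W^*\to U$. The injective maps are Zariski dense and form a single $G$-orbit. Hence Lemma 3.2 gives
$$J_N=(C_N^P)^\perp .$$

A projection $V\to V'$ induces a retraction of tensor algebras which preserves $J$, and $V$ is the union of the spaces $V'$. So $J$ is generated in degrees at most $d$ if and only if the same holds for $J\cap T(\Lambda^2V')$ for all $V'$. By duality, this means that
$$C^P_N=(C^P_{N-1}\otimes X)\cap(X\otimes C^P_{N-1})\tag{6}$$
for all $N>d$ and all $U$.

Now let $x=x_n$ have domain $[1,N]$. We claim that
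$$h(x)\in C_N^P\iff P(n)\ne0.\tag{7}$$
One implication is the definition of $C_N^P$. For the other, note that a chain cannot be a proper part of another chain, since it begins with $b_0$ and ends with $b_{k+1}$. By Lemma 2.3, $\pi_x$ therefore kills $H(x',[1,N])$ for every chain $x'\neq x$ whose domain contains $[1,N]$. If $P(n)=0$, then $\pi_x$ kills $C_N^P$ and fixes $h(x)$. This proves (7).

By (7) and the definition of $C_N^P$, the inclusion $J(B_P)\subset J(B_{P'})$ is equivalent to $Z(P)\subset Z(P')$. Theorem 1.6(i) now gives (i).

Let $n\in Z(P)$, with $x$ and $N$ as above. The spaces $H(x,[1,N-1])$ and $H(x,[2,N])$ lie in $C^P_{N-1}$. So $h(x)$ belongs to the right side of (6). By (7) it does not belong to the left side. Hence $J$ is not generated in degrees less than $N$, and Theorem 1.6(iii) gives $\delta(L_P)\ge2N$.

Finally, suppose that $N(P)$ is finite, and let $N>\max(N_0,N(P)+1)$. Then $C^P_N=C_N$ and $C^P_{N-1}=C_{N-1}$, so (6) is Proposition 2.5. Theorem 1.6(ii) gives the upper bound. ∎

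**3.4. Single-fold representations.** We use the following theorem of Matiyasevich [M]; see also [J-M]. For every recursively enumerable set $S\subset\mathbb N^j$, there is a polynomial $E$ with integer coefficients such that, for each $a\in\mathbb N^j$, the equation
$$E(a,n_1,\dots,n_q,2^{n_1},\dots,2^{n_q})=0$$
has exactly one solution in $\mathbb N^q$ if $a\in S$, and none otherwise.

Let $S_e$ be the set of inputs on which the Turing machine of index $e$ halts. The set $\{e: S_e\text{ is finite}\}$ is $\Sigma^0_2$-complete, and the set $\{e:S_e=\emptyset\}$ is $\Pi^0_1$-complete [S].

**3.5. Theorem.** *Consider finite-dimensional pre-Lie algebras over $K$, given by rational structure constants.*

(i) *The problem of deciding whether such an algebra is finitely based is $\Sigma^0_2$-complete. It is thus undecidable, even with an oracle for the halting problem.*

(ii) *There is a finitely based algebra $L$ such that the problem of deciding whether a given algebra has the same identities as $L$ is $\Pi^0_1$-complete.*

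(iii) *No algorithm computes an upper bound for $\delta$ on every finitely based algebra.*

*Each assertion remains true for the algebras of one fixed dimension which satisfy $(xy)(zt)=0$ and $[[x,y],z]=0$.*

*Proof.* The multilinear identities of a given degree are computed by linear algebra over $\mathbb Q$. So are the consequences, in that degree, of the identities of degree at most $D$. Hence equality of identities is a $\Pi^0_1$ condition. Being finitely based means that there exists $D$ such that these two spaces agree in every degree, which is a $\Sigma^0_2$ condition.

Apply 3.4 to the set $\{(e,t):t\in S_e\}$, and regard $t$ as one more unknown. We obtain elements $P_e$ of a fixed space $\mathcal R_{k,s}$, depending polynomially on $e$, such that $Z(P_e)$ is in bijection with $S_e$. The algebras $L_{P_e}$ all have the same dimension and satisfy (2).

By Theorem 3.3(ii), $L_{P_e}$ is finitely based exactly when $S_e$ is finite. This proves (i).

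Let $L=L_1$ be the algebra attached to the constant polynomial $1$. It is finitely based. By Theorem 3.3(i), it has the same identities as $L_{P_e}$ exactly when $S_e$ is empty. This proves (ii).

For (iii), apply 3.4 to the halting set $\{e:e\in S_e\}$. The resulting polynomials $P_e$ have at most one zero, so all the algebras $L_{P_e}$ are finitely based. By Theorem 3.3(ii), an upper bound for $\delta(L_{P_e})$ bounds the size of the possible zero. A finite search would then decide whether $e\in S_e$, which is impossible. ∎
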